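# On equilateral triangles in Teichmüller spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hu and Shen that every infinite dimensional Teichmüller space contains infinitely many equilateral geodesic triangles with the same vertices, a common side, and arbitrarily prescribed side length and angles. The Hamilton–Krushkal criterion and the triangle inequality yield an isometric copy of $\mathbb R^3$ with the maximum norm, in which the triangles are given by one explicit formula.

## 1 Introduction

A geodesic segment in a metric space is an isometric image of a compact interval. In a finite dimensional Teichmüller space such a segment is determined by its endpoints. In every infinite dimensional one this uniqueness fails (see [Li], [EKK], [EL]), so three vertices may span many different geodesic triangles. This note is concerned with the angles of these triangles.

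Although the Teichmüller metric is not Riemannian, an angle can be defined in terms of distances alone. This was done by Yao [Ya] and studied further by Li–Qi [LQ]. Fan–Jiang [FJ] found triangles in the universal Teichmüller space with angle sum less than, equal to, and greater than $\pi$. Hu–Shen [HS] proved that, in any infinite dimensional Teichmüller space, the three angles of an equilateral triangle of any size can be prescribed independently in $[0,\pi]$. Their proof uses a variation formula for the distance, derived from the Reich–Strebel inequality and the continuity of the Finsler structure. It starts from an extremal differential with a degenerating Hamilton sequence, and treats the three vertices in turn.

In this note we prove the theorem of Hu–Shen (Theorem 5.1 below) without any infinitesimal analysis of the Teichmüller metric. We first embed $\mathbb R^3$, with the maximum norm, isometrically in the Teichmüller space. The embedding is a special case of the polydisk theorem of Earle–Li [EL] (see also [Oh]), but we prove it directly. Apart from basic definitions and facts, only the classical criterion for extremality is used. We then place the vertices on the three coordinate axes. Each side has a spare coordinate with which to adjust an angle, and by cyclic symmetry a single computation treats all three vertices.

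Several ingredients come from earlier work. Differentials supported on alternating shells, the passage to an inverse mapping, and the bending of a geodesic by a free function all appear in [HS], whose construction adapts earlier work of Li and Shen. The last step in §3 is an elementary instance of the tight extension principle of Isbell [Is] and Dress [Dr] (see [La, §3]). What is added here is the resulting short route to the embedding, and the symmetric construction in §5.

## 2 Preliminaries

We fix notation and state the standard facts to be used. They can be found in [Ga] and [GL].

Let $R$ be a hyperbolic Riemann surface. Write $L^\infty(R)$ for the space of bounded Beltrami differentials on $R$ and $M(R)$ for its open unit ball. Write $Q(R)$ for the Banach space of integrable holomorphic quadratic differentials, with the $L^1$ norm, and $SQ(R)$ for its unit sphere. Each $\mu\in M(R)$ is the Beltrami coefficient of a quasiconformal mapping $f^\mu:R\to R^\mu$. The Teichmüller space $T(R)$ consists of the Teichmüller equivalence classes $[\mu]$, homotopies being taken modulo the ideal boundary. Its tangent space at $[0]$ is the dual of $Q(R)$. In particular, $Q(R)$ is infinite dimensional whenever $T(R)$ is, that is, whenever $R$ is of infinite type.

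Put $k_0(\mu)=\inf\{\|\nu\|_\infty:\nu\in[\mu]\}$, and call $\mu$ *extremal* if $k_0(\mu)=\|\mu\|_\infty$. For $\nu\in M(R)$, the formula
$$L_\nu\lambda=\left(\lambda\,\frac{\partial_zf^\nu}{\overline{\partial_zf^\nu}}\right)\circ(f^\nu)^{-1}$$
defines a linear isometry $L_\nu:L^\infty(R)\to L^\infty(R^\nu)$. The Teichmüller distance is
$$\tau([\mu],[\nu])=\operatorname{artanh}k_0(\eta),\qquad \eta=L_\nu\left(\frac{\mu-\nu}{1-\bar\nu\mu}\right),\tag{2.1}$$
where $\eta$ is the Beltrami coefficient of $f^\mu\circ(f^\nu)^{-1}$.

The criterion of Hamilton, Krushkal and Reich–Strebel (see [Ga, Chapter 6]) holds on every hyperbolic surface $R$. It states that $\mu\in M(R)$ is extremal if and only if
$$\sup_{\phi\in SQ(R)}\operatorname{Re}\iint_R\mu\phi\,dxdy=\|\mu\|_\infty.\tag{2.2}$$
Both sides are positively homogeneous in $\mu$. Hence *a positive multiple of an extremal coefficient is extremal, provided that its norm is less than one.*

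## 3 A distance formula

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and write $\|x\|=\max_j|x_j|$ for $x\in\mathbb R^3$.

**Theorem 3.1.** *If $T(R)$ is infinite dimensional, then there is a map $\Psi:\mathbb R^3\to T(R)$ such that*
$$\tau(\Psi(x),\Psi(y))=\|x-y\|,\qquad x,y\in\mathbb R^3.\tag{3.1}$$

The coordinate directions are supplied by the following lemma.

**Lemma 3.1.** *If $Q(R)$ is infinite dimensional, then there are disjoint measurable sets $E_1,E_2,E_3\subset R$ and differentials $\nu_1,\nu_2,\nu_3\in L^\infty(R)$ such that $|\nu_j|=\chi_{E_j}$ almost everywhere and $k\nu_j$ is extremal for $0<k<1$.*

*Proof.* For every compact set $D\subset R$,
$$\inf_{\phi\in SQ(R)}\iint_D|\phi|\,dxdy=0.$$
Indeed, by Montel's theorem every sequence in $SQ(R)$ has a subsequence converging uniformly on $D$. If the infimum were positive, this subsequence would be Cauchy in $Q(R)$. Then $SQ(R)$ would be compact and $Q(R)$ finite dimensional.

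Start with $D_0=\varnothing$. Given a compact set $D_{n-1}$, choose $\phi_n\in SQ(R)$ with $\iint_{D_{n-1}}|\phi_n|\,dxdy<1/n$. Then choose a compact set $D_n\supset D_{n-1}$ so large that
$$\iint_{D_n\setminus D_{n-1}}|\phi_n|\,dxdy>1-\frac1n.$$
Let $E_j$ be the union of the shells $D_n\setminus D_{n-1}$ with $n\equiv j\pmod 3$. Set $\nu_j=|\phi_n|/\phi_n$ on each such shell, and $\nu_j=0$ off $E_j$. For $n\equiv j\pmod 3$,
$$\operatorname{Re}\iint_R\nu_j\phi_n\,dxdy>\Big(1-\frac1n\Big)-\frac1n.$$
Thus $k\nu_j$ satisfies (2.2). $\square$

*Proof of Theorem 3.1.* Define
$$\mu_x=\sum_{j=1}^3(\tanh x_j)\,\nu_j,\qquad \Psi(x)=[\mu_x].$$
Then $\|\mu_x\|_\infty=\tanh\|x\|$. The subtraction formula for $\tanh$, applied on each $E_j$, gives
$$\frac{\mu_x-\mu_y}{1-\bar\mu_y\mu_x}=\mu_{x-y}.$$
By (2.1), therefore,
$$\tau(\Psi(x),\Psi(y))\le\|x-y\|,\quad\text{with equality if and only if }L_{\mu_y}\mu_{x-y}\text{ is extremal.}\tag{3.2}$$

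We first obtain equality for opposite points of an axis. Let $p=Ne_j$ with $N>0$. By Lemma 3.1, $\mu_p$ is extremal, so $\tau(\Psi(p),\Psi(0))=N$. Since $\tau$ is symmetric, (3.2) with $(x,y)=(0,p)$ shows that $L_{\mu_p}\mu_{-p}$ is extremal on $R^{\mu_p}$. So is its positive multiple
$$L_{\mu_p}\mu_{-2p}=\frac{\tanh 2N}{\tanh N}\,L_{\mu_p}\mu_{-p}.$$
Now (3.2) with $(x,y)=(-p,p)$ gives
$$\tau(\Psi(-p),\Psi(p))=2N.\tag{3.3}$$

For arbitrary $x$ and $y$, we may assume, after interchanging them if necessary, that $\|x-y\|=x_j-y_j$ for some $j$. Take $p=Ne_j$ with $N>2\max(\|x\|,\|y\|)$. Then $\|y+p\|=N+y_j$ and $\|p-x\|=N-x_j$. Apply the triangle inequality along $\Psi(-p),\Psi(y),\Psi(x),\Psi(p)$. By (3.2) and (3.3),
$$2N\le(N+y_j)+\tau(\Psi(y),\Psi(x))+(N-x_j).$$
Hence $\tau(\Psi(x),\Psi(y))\ge\|x-y\|$, and (3.1) follows. $\square$

## 4 The notion of angle

We use the definitions of [HS]. Let $\alpha$ and $\beta$ be geodesic segments in a metric space $(X,d)$, parametrized by arc length from a common endpoint $p$. Their *angle* at $p$ is the number $\theta\in[0,\pi]$ determined by
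$$2\sin\frac\theta2=\lim_{t\to0_+}\frac{d(\alpha(t),\beta(t))}{t},\tag{4.1}$$
when this limit exists.

The two segments are called *distinct* if they do not coincide near $p$ and their union is not a geodesic segment near $p$. If they coincided, $d(\alpha(t),\beta(t))$ would be $0$ for small $t$. If they continued one another geodesically, it would be $2t$. So they are distinct whenever
$$0<d(\alpha(t),\beta(t))<2t\quad\text{for all small }t>0.\tag{4.2}$$

A *geodesic triangle* consists of three pairwise distinct geodesic segments, any two of which share exactly one endpoint. Distinctness is required even when an angle is $0$ or $\pi$. In our triangles, two sides will moreover meet only at their common vertex.

All these notions depend only on distances between points of the segments. They are therefore preserved by the map $\Psi$ of Theorem 3.1.

## 5 The triangles

We can now prove the theorem of Hu–Shen [HS, Theorem 5.1].

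**Theorem 5.1.** *Let $R$ be a Riemann surface of infinite type, let $0<l<\infty$, and let $\theta_1,\theta_2,\theta_3\in[0,\pi]$. Then $T(R)$ contains infinitely many geodesic triangles, all with the same three vertices and a common side, whose sides have length $l$ and whose angles are $\theta_1,\theta_2,\theta_3$ respectively.*

*Proof.* By Theorem 3.1 it suffices to construct the triangles in $(\mathbb R^3,\|\cdot\|)$. The vertices will be $le_1,le_2,le_3$, and indices are read modulo $3$.

**Step 1. Constructing the sides.** Choose $\varepsilon_1,\varepsilon_2,\varepsilon_3\in(0,l/2]$, and put
$$a_j=1-2\sin\frac{\theta_j}2\in[-1,1],\qquad g_j(t)=t\max\Big(1-\frac t{\varepsilon_j},\,0\Big)\quad(t\ge0).$$
The function $g_j$ is $1$-Lipschitz and vanishes at $0$ and on $[l/2,\infty)$. Also,
$$0\le g_j(t)<t\quad(t>0),\qquad \lim_{t\to0_+}\frac{g_j(t)}t=1.\tag{5.1}$$
Define
$$h_j(t)=\begin{cases}a_jg_j(t),&0\le t\le l/2,\\ g_j(l-t),&l/2\le t\le l.\end{cases}$$
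Then $h_j$ is $1$-Lipschitz, $h_j(0)=h_j(l)=0$, and $|h_j(t)|<t$ for $0<t\le l$. Set
$$\alpha_j(t)=(l-t)e_j+te_{j+1}+h_j(t)e_{j+2},\qquad 0\le t\le l.\tag{5.2}$$
Since $h_j$ is $1$-Lipschitz, $\|\alpha_j(t)-\alpha_j(s)\|=|t-s|$. Thus $\alpha_j$ is a geodesic segment of length $l$ from $le_j$ to $le_{j+1}$.

**Step 2. Computing the angles.** The two sides issuing from $le_j$ are $\alpha_j$ and
$$\beta_j(t)=\alpha_{j-1}(l-t)=(l-t)e_j+h_{j-1}(l-t)e_{j+1}+te_{j+2}.$$
If $\alpha_j(t)=\beta_j(s)$, the $e_j$-coordinate gives $s=t$. The $e_{j+2}$-coordinate then gives $h_j(t)=t$, so $t=0$. Hence these sides meet only at $le_j$.

For $0<t\le l/2$, subtracting the two formulas gives
$$\|\alpha_j(t)-\beta_j(t)\|=\max\{\,t-g_{j-1}(t),\ t-a_jg_j(t)\,\}.$$
By (5.1) this number lies strictly between $0$ and $2t$, so the two sides are distinct by (4.2). Again by (5.1),
$$\lim_{t\to0_+}\frac{\|\alpha_j(t)-\beta_j(t)\|}{t}=\max\{0,\,1-a_j\}=2\sin\frac{\theta_j}2.$$
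Therefore $\alpha_1,\alpha_2,\alpha_3$ form a geodesic triangle whose angle at $le_j$ is $\theta_j$.

**Step 3. Varying one side.** Fix $\varepsilon_2$ and $\varepsilon_3$, and let $\varepsilon_1$ range over $(0,l/2]$. The vertices and the sides $\alpha_2,\alpha_3$ do not change. The image of $\alpha_1$ determines $h_1$, since its last two coordinates trace the graph of $h_1$. In turn $h_1$ determines $g_1$, and hence $\varepsilon_1$. Different values of $\varepsilon_1$ thus give different triangles. $\square$

**Remark 1.** The proof gives slightly more than was stated: there is a continuum of such triangles having *two* sides in common.

**Remark 2.** The same construction recovers the observation of [HS] that the angle between two geodesic segments need not exist. On $(0,l/2]$, replace $h_1(t)$ by $\frac12g_1(t)\sin(\log t)$. The new function is still $1$-Lipschitz, because $|g_1'|\le1$ almost everywhere and $0\le g_1(t)/t\le1$. At $le_1$, the quotient in (4.1) becomes $1-\frac12\sin(\log t)+o(1)$, which has no limit as $t\to0_+$.
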